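\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,sort,numbers]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\mnwt}{\ensuremath{\mathrm{MNW}^{\mathrm{tie}}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\reach}{\rightsquigarrow}

\title{Maximum Nash Welfare with Binary Valuations:\\One Count Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the allocation of indivisible goods to agents with binary additive valuations. Halpern, Procaccia, Psomas, and Shah proved that maximum Nash welfare with lexicographic tie-breaking is envy-free up to one good, Pareto optimal, group strategyproof, and computable in polynomial time. We give a short proof of this theorem that uses no outside results.

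The proof counts the goods of one set of agents. The count rules out manipulation by coalitions. Applied to a coalition that does not lie, it also shows that local search computes the rule. The same count, with a standard rounding theorem, recovers the guarantees of the randomized version of the rule.
\end{abstract}

\section{Introduction}

A rule for dividing indivisible goods should be fair, should waste nothing, and should give nobody a reason to lie. For general additive valuations these demands conflict. The maximum Nash welfare (MNW) rule, for instance, is envy-free up to one good (EF1) and Pareto optimal (PO)~\cite{CKMP19}, but it can be manipulated.

The conflict disappears when every agent values every good at $0$ or $1$. \citet{HPPS20} showed that in this domain a version of MNW, called \mnwt, is EF1, PO, group strategyproof, and polynomial-time computable. Their theorem has since been extended to unequal entitlements and to matroid-rank valuations~\cite{ST22,BV22,ST23}, and the rule has been characterized axiomatically~\cite{BST26}.

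Two of the four properties take work. The known proofs of group strategyproofness locate a particular chain of transfers between the truthful and the manipulated outcome and analyze its effect on the objective and on the tie-breaking. Computing the rule then takes a second structural argument. This raises the question that we address: \emph{is there one elementary reason for both properties?}

\subsection{Our Contribution}

There is. Say that one agent \emph{reaches} another if a chain of agents leads from the first to the second, each liking a good held by the next. Suppose that a coalition profits from a lie, and consider the agents who lie on a \emph{round trip}: some member of the coalition reaches them in the truthful outcome, and they reach that same member in the manipulated outcome. None of these agents loses from the lie. Yet every useful good they hold after the lie was already held by one of them before it. So none of them can gain, although they include the whole coalition.

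This is Lemma~\ref{lem:count}. It needs no extremal choice of an agent or a path, no decomposition into paths and cycles, no exchange between the two outcomes, and no case analysis of ties. Moreover, it assumes only that the two outcomes are \emph{locally} optimal. Taking the ``lie'' to be the truth, we find that all local optima have the same utility vector, so local search is correct without further argument. This gives the full theorem (Theorem~\ref{thm:det}) from the definitions.

Section~\ref{sec:rand}, which the main proof does not need, derives the randomized results of~\cite{HPPS20} from the same count. The theorems are not new; our contribution is their proofs.

\subsection{Related Work}

The closest argument is the original one~\cite{HPPS20}, from which we take the graph of an allocation and the idea of counting goods over a set defined by reachability in both outcomes. That proof selects a poorest manipulator and builds two nested sets of agents from her. Its count produces an honest agent who loses, and a further transfer and an analysis of ties produce the contradiction. Our change is to anchor the outward and the return path at the same, arbitrary, manipulator, after which the count is itself the contradiction. The original proof also imports the guarantees of MNW~\cite{CKMP19}, a characterization of MNW allocations by paths~\cite{BKV18}, structural lemmas of \citet{FSVX19}, and an algorithm for finding some MNW allocation~\cite{DS15,BKV18}, whose output it repairs using a separate lemma. We need none of these.

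\citet{ST22} give another proof, which covers weighted agents. For group strategyproofness they form a multigraph of the goods that change hands, add a dummy agent, delete cycles, and exchange goods along a remaining path. Their algorithm is justified through a separate resource-monotonicity theorem. \citet{BV22} and \citet{ST23} treat matroid-rank valuations using augmentation lemmas for exchange graphs. These results are more general than Theorem~\ref{thm:det}, and we do not reprove the generalizations.

Encoding the priority of agent $i$ by adding $i/n$ to her utility, and summing the squares of the resulting numbers, are devices of \citet{BEF21}, who proved individual strategyproofness of the same rule. Local search along paths appears in the work of \citet{HLLT06} on load balancing and of \citet{BKV18} on Nash welfare; see also \citet{ZJLC25}. We have not seen its correctness deduced from an incentive property.

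In the randomized setting, \citet{HPPS20} obtain group strategyproofness from a general theorem of \citet{KPS18}, and \citet{Aziz20} gives an alternative rounding procedure. We use the same rounding as~\cite{HPPS20} and shorten its analysis.

\section{Preliminaries}

There are $n$ agents, numbered $1,\dots,n$, and a set $M$ of $m$ goods. Agent $i$ \emph{likes} the goods in a set $V_i\subseteq M$, and her value for a bundle $T$ is $v_i(T)=|T\cap V_i|$. We write $\bv=(v_1,\dots,v_n)$ for the profile, and $V'_i$ for the liked sets of a second profile $\bv'$. A good is \emph{valued} if somebody likes it.

An \emph{allocation} $\bA=(A_1,\dots,A_n)$ is a list of disjoint bundles, and its \emph{utility vector} is $(v_1(A_1),\dots,v_n(A_n))$. It is \emph{minimally complete} if the goods it allocates are exactly the valued ones. We call it \emph{proper} if, in addition, $A_i\subseteq V_i$ for all $i$. In a proper allocation $v_i(A_i)=|A_i|$.

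\begin{definition}[Fairness and efficiency]
An allocation $\bA$ is \emph{envy-free} if $v_i(A_i)\ge v_i(A_j)$ for all $i,j$. It is \emph{EF1} if, for all $i,j$ with $A_j\neq\emptyset$, some $g\in A_j$ satisfies $v_i(A_i)\ge v_i(A_j\setminus\{g\})$. It is \emph{PO} if no allocation raises one agent's utility without lowering another's.
\end{definition}

A \emph{rule} maps each profile to an allocation. It is EF1 or PO if all its outputs are.

\begin{definition}[Group strategyproofness]
A rule is \emph{group strategyproof} if the following holds for every nonempty set $C$ of agents and all profiles $\bv,\bv'$ that agree outside $C$. If the rule outputs $\bA$ on $\bv$ and $\bB$ on $\bv'$, then $v_k(B_k)\le v_k(A_k)$ for some $k\in C$.
\end{definition}

\section{Deterministic Setting}\label{sec:det}

We first recall the rule of \citet{HPPS20}.

\begin{definition}[\mnwt]
An \emph{MNW allocation} maximizes the number of positive utilities and, subject to that, their product. An \emph{\mnwt\ allocation} is a minimally complete MNW allocation whose utility vector is lexicographically greatest among those of all MNW allocations. The rule \mnwt\ outputs an arbitrary \mnwt\ allocation.
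\end{definition}

Raising one utility and lowering none increases either the number of positive utilities or their product. Hence an MNW allocation gives every valued good to an agent who likes it. Since discarding the other goods changes no utility, \mnwt\ allocations exist, and they are proper.

\begin{theorem}[\citet{HPPS20}]\label{thm:det}
For binary additive valuations, the rule \mnwt\ is EF1, PO, and group strategyproof, and an \mnwt\ allocation can be found in polynomial time.
\end{theorem}

Given a profile and a proper allocation $\bA$, write $i\to j$ if agent $i$ likes a good in $A_j$. Write $i\reach j$ if this directed graph has a path from $i$ to $j$; in particular, $i\reach i$. If $i\reach j$ and $i\ne j$, we can \emph{pass back} along a simple path from $i$ to $j$: every agent on it except $j$ takes a good that she likes from her successor. The result is a proper allocation in which $i$ has one more good, $j$ has one fewer, and all other bundles keep their sizes.

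The \emph{level} of agent $i$ is $\ell_i(\bA)=|A_i|+i/n$. Levels order the agents by utility, with ties broken by index.

\begin{definition}[Balanced allocation]
An allocation $\bA$ is \emph{balanced} for a profile if it is proper and
\[
i\reach j \quad\Longrightarrow\quad \ell_j(\bA)<\ell_i(\bA)+1 .
\]
\end{definition}

\begin{lemma}\label{lem:balanced}
Every \mnwt\ allocation is balanced.
\end{lemma}
\begin{proof}
Suppose that $i\reach j$ and $\ell_j(\bA)\ge\ell_i(\bA)+1$, and let $a=|A_i|$ and $b=|A_j|$. Then $i\neq j$, and either $b\ge a+2$, or $b=a+1$ and $i<j$. Pass back along a path from $i$ to $j$. In the first case, this increases the number of positive utilities if $a=0$, and otherwise increases their product, as $(a+1)(b-1)>ab$. In the second case, $i$ and $j$ trade utilities, which gives an MNW allocation with a lexicographically greater utility vector. Both cases contradict the definition of \mnwt.
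\end{proof}

The next lemma is the heart of the paper.

\begin{lemma}\label{lem:count}
Let $\bv$ and $\bv'$ agree outside a nonempty set $C$ of agents. If $\bA$ is balanced for $\bv$ and $\bB$ is balanced for $\bv'$, then $v_k(B_k)\le v_k(A_k)$ for some $k\in C$.
\end{lemma}
\begin{proof}
Suppose instead that $|B_k|\ge v_k(B_k)>|A_k|$ for all $k\in C$. Use the subscript $\bA$ for the graph of $\bA$ under $\bv$, and $\bB$ for the graph of $\bB$ under $\bv'$. Let
\[
D=\{\,j : k\reach_{\bA} j\reach_{\bB} k \text{ for some } k\in C\,\},
\]
and call such a $k$ a \emph{witness} for $j$. Note that $C\subseteq D$.

\emph{Nobody in $D$ loses.} Let $j\in D\setminus C$ have witness $k$. Since both allocations are balanced,
\begin{equation}\label{eq:chain}
\ell_j(\bA)<\ell_k(\bA)+1\le \ell_k(\bB)<\ell_j(\bB)+1 .
\end{equation}
Hence $|A_j|\le|B_j|=v'_j(B_j)=v_j(B_j)$.

\emph{Nothing useful enters $D$.} Let $j\in D$ have witness $k$, and let $g\in B_j\cap V_j$. As $\bA$ is proper, it gives $g$ to an agent $h$ with $g\in V_h$. If $h\in C$, then $h\in D$. Otherwise $g\in V_h=V'_h$, so
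\[
k\reach_{\bA} j\to_{\bA} h\to_{\bB} j\reach_{\bB} k,
\]
and again $h\in D$.

The second step gives $\sum_{j\in D}v_j(B_j)\le\sum_{j\in D}|A_j|$. But $v_j(B_j)\ge|A_j|$ for all $j\in D$, and the inequality is strict for $j\in C$. This is a contradiction.
\end{proof}

Nothing in Lemma~\ref{lem:count} requires the coalition to lie. This yields the converse of Lemma~\ref{lem:balanced}.

\begin{lemma}\label{lem:converse}
Every balanced allocation is an \mnwt\ allocation.
\end{lemma}
\begin{proof}
Let $\bA$ be balanced, and let $\bB$ be an \mnwt\ allocation, which is balanced by Lemma~\ref{lem:balanced}. Lemma~\ref{lem:count} with $\bv'=\bv$ and $C=\{k\}$ gives $v_k(B_k)\le v_k(A_k)$, and symmetry gives equality. So $\bA$ is minimally complete and has the same utility vector as $\bB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By Lemma~\ref{lem:balanced}, every output $\bA$ of the rule is balanced.

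\paragraph{Fairness and efficiency.}
If $i$ likes no good in $A_j$, she does not envy $j$. Otherwise $i\to j$, so $|A_j|\le|A_i|+1$, and $v_i(A_j\setminus\{g\})\le|A_i|=v_i(A_i)$ for every $g\in A_j$. Thus $\bA$ is EF1. Its utilities sum to the number of valued goods, which no allocation can exceed, so it is PO.

\paragraph{Group strategyproofness.}
This is Lemma~\ref{lem:count}.

\paragraph{Polynomial-time computability.}
Give each valued good to any agent who likes it. While there are agents with $i\reach j$ and $\ell_j\ge\ell_i+1$, pass back along a path from $i$ to $j$. Each step takes polynomial time by graph search, and it lowers $\sum_h\ell_h^2$ by $2(\ell_j-\ell_i-1)$. This is at least $2/n$, because $\ell_j-\ell_i$ is a multiple of $1/n$ and, as $i\ne j$, is not an integer. The sum lies between $0$ and $(m+n)^2$, so there are at most $n(m+n)^2/2$ steps. The final allocation is balanced, and Lemma~\ref{lem:converse} applies.
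\end{proof}

\section{Randomized Setting}\label{sec:rand}

We now apply the count to lotteries. A \emph{fractional allocation} $\bA$ gives agent $i$ a share $A_i(g)\ge0$ of each good $g$, with $\sum_iA_i(g)\le1$. Put $|A_i|=\sum_gA_i(g)$ and $v_i(A_j)=\sum_{g\in V_i}A_j(g)$. A lottery over allocations \emph{implements} $\bA$ if it gives $g$ to $i$ with probability $A_i(g)$. Envy-freeness, PO, and group strategyproofness are defined as before, with fractional allocations in place of allocations. A randomized rule has these properties \emph{ex ante} if the fractional allocations that it implements have them.

A \emph{fractional MNW allocation} maximizes the product of the utilities of the agents who like some good. A \emph{fractional leximin allocation} maximizes the smallest utility, then the second smallest, and so on. Both exist by compactness. A fractional allocation is \emph{minimally complete} if it allocates all of each valued good and none of any other, and \emph{proper} if, in addition, agents hold shares only of goods that they like.

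\begin{theorem}[\citet{HPPS20}]\label{thm:rand}
The following hold for binary additive valuations.
\begin{enumerate}
\item[(a)] The fractional MNW allocations are exactly the fractional leximin allocations, and they all have the same utility vector.
\item[(b)] They are envy-free and PO, and any rule that always outputs a minimally complete one is group strategyproof.
\item[(c)] Given one of them, a lottery over MNW allocations that implements it can be computed in polynomial time.
\end{enumerate}
\end{theorem}

Write $i\to j$ if $j$ holds a positive share of a good that $i$ likes. Call a proper fractional allocation $\bA$ \emph{flat} if $i\reach j$ implies $|A_j|\le|A_i|$.

\begin{lemma}\label{lem:flat}
After the goods that nobody likes are discarded, every fractional MNW or leximin allocation is flat.
\end{lemma}
\begin{proof}
Equal division shows that the optimal product is positive. So both objectives strictly improve when one utility rises and none falls, which gives properness. Both also strictly improve when a small share of a good passes from an agent to a strictly poorer agent who likes it. This gives $|A_j|\le|A_i|$ along each edge $i\to j$, and hence along each path.
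\end{proof}

\begin{lemma}\label{lem:fraccount}
Lemma~\ref{lem:count} holds for fractional allocations, with ``flat'' in place of ``balanced''.
\end{lemma}
\begin{proof}
Make the same supposition and define $D$ as before. For $j\in D\setminus C$ with witness $k$, replace~\eqref{eq:chain} by $|A_j|\le|A_k|<|B_k|\le|B_j|=v_j(B_j)$. Let $T$ be the set of goods $g$ such that $g\in V_j$ and $B_j(g)>0$ for some $j\in D$. Each $g\in T$ is fully allocated in $\bA$, and the second step of the earlier proof shows that every $h$ with $A_h(g)>0$ lies in $D$. Thus $\sum_{j\in D}v_j(B_j)\le|T|\le\sum_{j\in D}|A_j|$, the same contradiction.
\end{proof}

For part (c) we use the following case of the rounding theorem of \citet{BCKM13}. Given a fractional allocation $\bA$, one can compute in polynomial time a lottery that implements it and whose outcomes $\bB$ all satisfy
\begin{equation}\label{eq:round}
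\lfloor v_i(A_i)\rfloor\le v_i(B_i)\le\lceil v_i(A_i)\rceil\qquad\text{for every agent } i.
\end{equation}
(In their terminology, one hierarchy consists of the sets $\{(i,g):1\le i\le n\}$ and the other of the sets $\{(i,g):g\in V_i\}$.)

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Goods that nobody likes affect no values, so we discard them from every allocation considered.

(a) Lemma~\ref{lem:fraccount} with $\bv'=\bv$ and $C=\{k\}$ shows that all flat allocations have the same utility vector. By Lemma~\ref{lem:flat}, this is the utility vector of every fractional MNW or leximin allocation. Each of the two notions depends only on the utility vector, so they coincide.

(b) If $\bA$ is flat and $v_i(A_j)>0$, then $i\to j$, so $v_i(A_j)\le|A_j|\le|A_i|=v_i(A_i)$. Properness gives PO as before, and Lemma~\ref{lem:fraccount} gives group strategyproofness.

(c) Let $\bB$ be an outcome of the lottery in~\eqref{eq:round}. Since the lottery implements $\bA$, the allocation $\bB$ assigns every valued good, and assigns $g$ to $i$ only if $A_i(g)>0$. So $\bB$ is proper, and its graph is contained in that of $\bA$. Hence $i\reach_{\bB}j$ implies
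\[
|B_j|\le\lceil|A_j|\rceil\le\lceil|A_i|\rceil\le|B_i|+1 .
\]
Renumber the agents so that $|B_1|\ge\dots\ge|B_n|$. Now $|B_j|=|B_i|+1$ forces $j<i$, so $\bB$ is balanced. By Lemma~\ref{lem:converse} it is an \mnwt\ allocation for this numbering, and in particular an MNW allocation.
\end{proof}

The last step also shows, by Theorem~\ref{thm:det}, that every outcome is EF1. A minimally complete fractional MNW allocation is an equilibrium allocation of a linear Fisher market with equal budgets, and so can be computed in polynomial time~\cite{Orlin10}. We obtain the remaining result of~\cite{HPPS20} on the randomized rule.

\begin{corollary}
The rule that computes a minimally complete fractional MNW allocation and implements it as in Theorem~\ref{thm:rand}(c) runs in polynomial time, is ex ante envy-free, PO, and group strategyproof, and has only EF1 outcomes.
\end{corollary}

\section{Discussion}

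One count over the set $D$ accounts for the incentive properties of both rules, for the uniqueness of their utility vectors, and for the correctness of local search. The Nash product enters only in Lemmas~\ref{lem:balanced} and~\ref{lem:flat}, which say that an optimum admits no equalizing transfer.

The assumption that every manipulator gains strictly supplies the middle inequality of~\eqref{eq:chain}. It cannot be dropped: \mnwt\ can be manipulated by a coalition in which some members gain and the others are indifferent~\cite{ST22}.

Additivity is used when we argue that an agent who holds a good in one outcome can take it back in the other. For matroid-rank valuations she may have to give up a particular good in return. It would be interesting to know whether the theorems of~\cite{BV22,ST23} follow from a similar count over round trips in the exchange graphs.

\end{document}
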